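\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage{natbib}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}

\title{\bf Sharp bounds under priming and post-treatment bias\\ for ordinal and continuous variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A moderator measured before treatment may prime the outcome, and one measured after treatment may be altered by it. Blackwell, Brown, Hill, Imai and Yamamoto (2025) bound the treatment--moderator interaction in this situation when the outcome and the moderator are binary. We derive closed-form sharp bounds for arbitrary real-valued outcomes and moderators. Given the distribution of the true moderator, they hold under any lower bound on its concordance with the reported moderator. This covers monotonicity, stability, and limits on the share of respondents who cross each point of the scale. We also treat designs that do not identify that distribution. When both biases are restricted at once, we give closed forms on finite scales if either variable is binary. Without that condition, we prove that the sharp bound can encode any packing linear program with a zero--one matrix.
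\end{abstract}

\section{Introduction}

Survey experiments often ask whether a treatment effect varies with an attitude or identity. Asking about the moderator first may change how respondents react to the treatment \citep{klar}. Asking about it last means conditioning on a variable that the treatment may have changed \citep{mnt}. In neither order are the unprimed outcome and the true moderator observed for the same person.

\citet{bbhiy}, henceforth BBHIY, formalize this problem. Their central results are bounds on the interaction in the post-test design under randomization alone, under moderator monotonicity, and under monotonicity with stability (their Propositions 3--5; we follow the arXiv version). These results need a binary outcome and a binary moderator, and the monotonicity bound depends on a prevalence that the design does not identify. BBHIY compute the post-test sensitivity bounds and the restricted randomized placement bounds numerically.

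In this paper, we remove both binary restrictions. Our main result, Proposition~\ref{p:main}, gives the identified set in closed form under any lower bound on the concordance between the true and the reported moderator. The variables may be discrete, continuous or mixed. In each arm, a single population attains the upper bound at all cutpoints of both scales at once, and another attains the lower bound. Monotonicity, stability and a sensitivity analysis follow as special cases (Proposition~\ref{p:cross}). These formulas take the distribution of the true moderator as given. Proposition~\ref{p:unknown} eliminates it for equally spaced scales.

One would most like a formula that also allows priming to be restricted at the same time. We determine how far this is possible on finite scales. Closed forms exist for all values of the sensitivity parameters if either variable is binary (Proposition~\ref{p:both}). They also exist for one side of each arm's bound under the two monotonicity assumptions (Proposition~\ref{p:mono}). In general, however, computing the bound is as hard as solving a packing linear program (Proposition~\ref{p:lp}).

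Several earlier results are close to ours. For a binary moderator under monotonicity and stability, our bounds are the trimming bounds of \citet{hm} and \citet{lee}. With no restriction on the reports, the problem is that of \citet{cm}. \citet{molinari} and \citet{duarte} give numerical methods for discrete variables, and \citet{li} uses optimal transport when a validation sample contains both the proxy and the truth. The least concordant coupling of two ordered variables is studied by \citet{amz} and \citet{nw}, and copulas constrained along an increasing set by \citet{tankov}. Those three papers bound the law of a pair, whereas we bound its consequences for a third variable. Our main tool is borrowed from combinatorics: the min-plus form of the Demazure product of permutations \citep{tiskin,pflueger}, which \citet{defant} extends to copulas. We claim no novelty for that product, only for the identification results that we build on it.

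Section~\ref{s:ex} shows what dichotomizing can cost, and Section~\ref{s:setup} sets out the notation. Section~\ref{s:main} analyzes the three designs. Section~\ref{s:num} returns to the example, and Section~\ref{s:end} concludes. Proofs are in the appendix.

\section{Motivating Example}\label{s:ex}

Consider a hypothetical post-test experiment with a binary outcome, a three-point moderator, and the following population shares.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
& \multicolumn{3}{c}{Control} & \multicolumn{3}{c}{Treatment}\\
Reported moderator & 0&1&2&0&1&2\\
\midrule
Share with this report & .50&.20&.30&.20&.50&.30\\
Share with this report and outcome 1 & .10&.04&.06&.05&.05&.20\\
\bottomrule
\end{tabular}
\end{center}
Suppose that the control condition leaves the moderator unchanged and that treatment can only raise it. If we merge levels 1 and 2, BBHIY's Proposition~5 bounds the interaction by $[-0.60,0.40]$. If we apply that proposition at both cutpoints and combine the results, the slope of the treatment effect on the three-point moderator is bounded by $[-0.05,0.28]$. Neither interval determines a sign. We will see that the sharp bounds on the same two quantities are $[0.20,0.40]$ and $[0.21,0.28]$.

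\section{Designs and Quantities of Interest}\label{s:setup}

Let $T$ be a binary treatment. Let $Z=0$ if the moderator is measured before treatment and $Z=1$ if it is measured after. A respondent has a true moderator $M^*$ and, for $t=0,1$, a post-treatment report $M(t)$, an unprimed outcome $Y^*(t)$ and a primed outcome $Y(t)$. All are real-valued with finite variance, and $V=\operatorname{Var}(M^*)>0$. We observe $(Y(T),M^*)$ if $Z=0$ and $(Y^*(T),M(T))$ if $Z=1$. The \emph{pre-test design} sets $Z=0$, the \emph{post-test design} sets $Z=1$, and the \emph{randomized placement design} uses both. We maintain the following throughout.

\begin{assumption}[Randomization]
$(T,Z)$ is independent of the moderators and potential outcomes, and every condition used by the design has positive probability.
\end{assumption}

The conditional effect and the interaction are
\[
\tau(m)=\E[Y^*(1)-Y^*(0)\mid M^*=m],\qquad
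\delta=\frac{\Cov(Y^*(1)-Y^*(0),\,M^*)}{V}.
\]
Thus $\delta$ is the interaction coefficient in the usual regression, were both biases absent. For a binary moderator it equals BBHIY's $\tau(1)-\tau(0)$.

A \emph{population} is a joint law of the moderators and potential outcomes. It is \emph{admissible} if it reproduces the observed laws and satisfies the assumptions in force. The sharp bounds $\delta_L$ and $\delta_U$ are the infimum and supremum of $\delta$ over admissible populations.

Write $x^+=\max(x,0)$ and, allowing the cutpoints $\pm\infty$,
\begin{gather*}
S_t(y)=\P(Y^*(t)>y),\qquad Q_t(k)=\P(M(t)>k),\qquad q(m)=\P(M^*>m),\\
C_t(y,k)=\P(Y^*(t)>y,\,M(t)>k),\qquad H_t(y,m)=\P(Y^*(t)>y,\,M^*>m).
\end{gather*}
Post-test data identify $S_t$, $Q_t$ and $C_t$, and pre-test data identify $q$. The unknown is $H_t$. By Hoeffding's covariance identity, $\delta=N(H_1,H_0)/V$, where
\begin{equation}\label{e:N}
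N(H_1,H_0)=\iint\big[H_1(y,m)-H_0(y,m)-\{S_1(y)-S_0(y)\}q(m)\big]\,dy\,dm .
\end{equation}

Each assumption below restricts one treatment arm at a time. For a given $q$, we may therefore choose the law of $(M^*,M(t),Y^*(t),Y(t))$ separately for each $t$ and make the arms independent given $M^*$. Mixtures of admissible populations with the same $q$ are admissible, and $\delta$ is linear along them. Hence, for a given $q$, the possible values of $\delta$ form an interval.

\section{Nonparametric Analysis of the Three Designs}\label{s:main}

\subsection{Pre-test Design}

We restrict priming at each cutpoint of the outcome scale.

\begin{assumption}[Limited Priming]\label{a:prime}
For each $t$ and $y$,
\[
\P(Y^*(t)\le y<Y(t)\mid M^*)\le\theta_t^\up,\qquad
\P(Y(t)\le y<Y^*(t)\mid M^*)\le\theta_t^\dn .
\]
\end{assumption}

\emph{Priming monotonicity}, $Y(t)\ge Y^*(t)$, is the case $(\theta_t^\up,\theta_t^\dn)=(1,0)$. Let $D_t(y\mid m)=\P(Y(t)>y\mid M^*=m)$, and set
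\[
L_t=(D_t-\theta_t^\up)^+,\qquad U_t=\min\{1,D_t+\theta_t^\dn\}.
\]

\begin{proposition}[Pre-test Sharp Bounds]\label{p:pre}
Let the outcome scale be a closed subset of $[0,1]$ containing $0$ and $1$. Under Assumption~\ref{a:prime}, the sharp bounds on $\tau(m)$ are
\[
\tau^-(m)=\int_0^1(L_1-U_0)(y\mid m)\,dy,\qquad \tau^+(m)=\int_0^1(U_1-L_0)(y\mid m)\,dy .
\]
With $W=(M^*-\E M^*)/V$, we have $\delta_U=\E\max\{W\tau^-(M^*),W\tau^+(M^*)\}$. Replacing the maximum by the minimum gives $\delta_L$.
\end{proposition}

For a binary outcome with $(\theta_t^\up,\theta_t^\dn)=(\theta,0)$, this agrees with BBHIY's Proposition~2 if $\theta$ is at most every cell mean. Otherwise the interval for $\delta$ is strictly shorter than theirs.

\subsection{Post-test Design}

Suppose first that $q$ is known. This holds under \emph{stability}, $M(0)=M^*$, which gives $q=Q_0$. It also holds if the study has a pre-test arm. We require the report to agree with the truth at least as well as it does in a reference model.

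\begin{assumption}[Minimal Concordance]\label{a:conc}
For each $t$, a reference pair $(\widetilde M_t,\widetilde M^*_t)$ is given, with the marginal laws of $M(t)$ and $M^*$. For all $k$ and $m$,
\[
\P(M(t)\le k,\ M^*>m)\ \le\ R_t(k,m):=\P(\widetilde M_t\le k,\ \widetilde M^*_t>m).
\]
\end{assumption}

A perfectly negatively dependent reference pair imposes nothing. An independent pair imposes positive quadrant dependence. A Gaussian copula imposes a minimum level of reliability. In every case, the misreporting may depend on the outcome in any way.

\begin{proposition}[Post-test Sharp Bounds]\label{p:main}
Let $q$ be known and let Assumption~\ref{a:conc} hold. Define
\begin{equation}\label{e:main}
\begin{aligned}
H_t^+(y,m)&=\inf_{k\in[-\infty,\infty]}\{C_t(y,k)+R_t(k,m)\},\\
H_t^-(y,m)&=q(m)-\inf_{k\in[-\infty,\infty]}\{Q_t(k)-C_t(y,k)+R_t(k,m)\}.
\end{aligned}
\end{equation}
Then $H_t^-\le H_t\le H_t^+$, and each of the two bounds is attained at all $(y,m)$ by a single admissible population. The identified set for $\delta$ is
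\begin{equation}\label{e:set}
\left[\frac{N(H_1^-,H_0^+)}{V},\ \frac{N(H_1^+,H_0^-)}{V}\right].
\end{equation}
\end{proposition}

The inequalities are union bounds. The substance of the result is that they can all be attained together. In particular, the same populations are extremal for every nondecreasing rescoring of the two scales, including every dichotomization.

Assumption~\ref{a:conc} is the most general restriction of its kind with this property. Consider any set of couplings of $M(t)$ and $M^*$ that is closed under increasing concordance, and suppose that it yields a pointwise largest $H_t$ for every outcome. Taking $Y^*(t)=-M(t)$ shows that the set has a least concordant member. It therefore has the form of Assumption~\ref{a:conc}.

\subsubsection{Monotonicity, Stability and Sensitivity Analysis}

We next limit the share of respondents whose report crosses each cutpoint.

\begin{assumption}[Limited Moderator Change]\label{a:cross}
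For each $t$ and $k$,
\[
\P(M^*\le k<M(t))\le\gamma_t^\up,\qquad \P(M(t)\le k<M^*)\le\gamma_t^\dn .
\]
\end{assumption}

\emph{Moderator monotonicity}, $M(t)\ge M^*$, is the case $(\gamma_t^\up,\gamma_t^\dn)=(1,0)$. Stability is the case $\gamma_0^\up=\gamma_0^\dn=0$. The second probability minus the first equals $q(k)-Q_t(k)$. The effective limits on downward and upward crossings are therefore
\[
f_t(k)=\min\{\gamma_t^\dn,\ \gamma_t^\up+q(k)-Q_t(k)\},\qquad p_t(k)=f_t(k)+Q_t(k)-q(k)
\]
for finite $k$. We set $f_t=p_t=0$ at $k=\pm\infty$.

\begin{proposition}[Sharp Bounds under Limited Moderator Change]\label{p:cross}
Let $q$ be known. Assumption~\ref{a:cross} is compatible with the data if and only if $-\gamma_t^\up\le q-Q_t\le\gamma_t^\dn$ for both $t$. In that case it is an instance of Assumption~\ref{a:conc}, and Proposition~\ref{p:main} holds with
\begin{equation}\label{e:cross}
\begin{aligned}
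H_t^+(y,m)&=\inf_k\big\{C_t(y,k)+f_t(k)+(q(m)-q(k))^+\big\},\\
H_t^-(y,m)&=\sup_k\big\{C_t(y,k)-p_t(k)-(q(k)-q(m))^+\big\}.
\end{aligned}
\end{equation}
In particular, under moderator monotonicity,
\begin{equation}\label{e:mm}
\begin{aligned}
H_t^+(y,m)&=\inf_{k\ge m}\{C_t(y,k)+q(m)-q(k)\},\\
H_t^-(y,m)&=\sup_{k\ge m}\{C_t(y,k)-Q_t(k)+q(k)\}.
\end{aligned}
\end{equation}
\end{proposition}

With binary variables and stability, \eqref{e:mm} gives BBHIY's Proposition~5. Dichotomizing a longer scale at $m$ keeps only the terms $k=m$ and $k=\infty$. The other terms measure exactly what it loses.

BBHIY's sensitivity parameter $\gamma$ limits the share of respondents whose report changes in at least one arm. For a binary moderator, that share is at least $\max_t\P(M(t)<M^*)+\max_t\P(M(t)>M^*)$. Equality holds when the changes in the two arms are nested given $M^*$, which can be arranged without altering either arm's law. Their identified set is thus the union over $g\in[0,\gamma]$ of ours with $(\gamma_t^\up,\gamma_t^\dn)=(g,\gamma-g)$.

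\subsubsection{Bounds When the Distribution of the Moderator Is Unknown}

Without stability, the post-test design generally does not identify $q$, and we must optimize \eqref{e:set} over it. This is a nonconvex problem with one unknown per cutpoint. In the following cases it reduces to a search over one number. We state upper bounds; exchanging the arms and changing the sign gives lower bounds.

\begin{proposition}[Sharp Bounds with Unknown $q$]\label{p:unknown}
Let the moderator scale be $\{0,1,\dots,K\}$. For the functions $B_1,B_0$ specified below, let
\[
\phi(u)=\int\big[B_1(y,u)+B_0(y,u)-u\{1+S_1(y)-S_0(y)\}\big]dy,\qquad
d=\sup_{0<u<1}\frac{\phi(u)}{u(1-u)} .
\]
\begin{enumerate}
\item[(a)] Let Assumption~\ref{a:conc} hold with fixed reference copulas $s-r_t(s,b)$, so that $R_t(k,m)=r_t(1-Q_t(k),1-q(m))$. Take
\begin{align*}
B_1&=\min_k\{C_1(y,k)+r_1(1-Q_1(k),1-u)\},\\
B_0&=\min_k\{Q_0(k)-C_0(y,k)+r_0(1-Q_0(k),1-u)\}.
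\end{align*}
Then $\delta_U=\max\{d,d/K\}$. Under randomization alone, $B_1=\min\{S_1(y),u\}$ and $B_0=\min\{1-S_0(y),u\}$.
\item[(b)] Under moderator monotonicity, take
\[
B_1=\min\{C_1(y,0),u\},\qquad B_0=\min\{Q_0(0)-C_0(y,0),u\},
\]
and restrict the supremum to $u\le\min_tQ_t(0)$. Then $\delta_U=d$ if $d\ge0$ or $K=1$. Otherwise $d\le\delta_U\le d/K<0$.
\end{enumerate}
\end{proposition}

Part (b) with $K=1$ removes the unidentified prevalence from BBHIY's Proposition~4. To compare part (a) with their Proposition~3, take a binary outcome with arm means $P_1,P_0\in(0,1)$. Let $a\le b$ be the numbers $P_1$ and $1-P_0$ in increasing order. Under randomization alone, the ratio defining $d$ is increasing below $a$, convex on $[a,b]$ and decreasing above $b$. Reversing the scale of $M^*$ changes the sign of $\delta$. Hence, for every $K$,
\[
\delta_U=-\delta_L=1+\max\Big\{\frac ab,\ \frac{1-b}{1-a}\Big\}.
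\]
This is their upper bound. Their lower bound, as printed, is not sharp: at $(P_1,P_0)=(0.8,0.6)$ it equals $-3$ rather than $-1.5$.

Under general limits in Assumption~\ref{a:cross}, $\delta_U$ is the supremum of $N(H_1^+,H_0^-)/V$ over the compatible $q$ of Proposition~\ref{p:cross}. We do not eliminate $q$ in that case. However, the numerator is concave in $q$, because the positive parts in \eqref{e:cross} are linear on nonincreasing functions. Whether a positive interaction is possible is therefore decided by a concave maximization.

\subsection{Randomized Placement Design}

This design identifies $q$. If priming is unrestricted, Propositions~\ref{p:main} and~\ref{p:cross} remain sharp, since $Y(t)$ can be drawn from its observed law given $M^*$. If priming is monotone and the reports are unrestricted, the two variables exchange roles: $Y(t)$ is a monotone report of $Y^*(t)$ that is observed together with $M^*$. Then \eqref{e:mm} shows that \eqref{e:set} is sharp with
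\begin{align*}
H_t^+(y,m)&=\inf_{z\ge y}\{\P(Y(t)>z,\,M^*>m)+S_t(y)-S_t(z)\},\\
H_t^-(y,m)&=\sup_{z\ge y}\{S_t(z)-\P(Y(t)>z,\,M^*\le m)\}.
\end{align*}

\subsubsection{Sensitivity Analysis for Both Biases}

We now impose Assumptions~\ref{a:prime} and~\ref{a:cross} together. For the rest of this subsection both scales are finite, and we suppose that an admissible population exists. The marginal laws are identified, so it suffices to bound $\E[Y^*(t)M^*]$ in each arm. We drop the index $t$.

The case of a binary moderator needs some notation. Let $Q_*=\P(M^*=1)$. Let the outcome values be $y_1<\dots<y_J$, and put $y_0=-\infty$, $s_j=S(y_j)$ and $c_j=C(y_j,0)$. For $0<j<J$, let $w_j=y_{j+1}-y_j$ and
\begin{align*}
a_j&=\max\{Q_*L(y_j\mid1),\ s_j-(1-Q_*)U(y_j\mid0)\},\\
b_j&=\min\{Q_*U(y_j\mid1),\ s_j-(1-Q_*)L(y_j\mid0)\}.
\end{align*}
Set $a_0=b_0=Q_*$ and $a_J=b_J=w_0=w_J=0$. The priming restriction confines $H(y_j,0)$ between the envelopes
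\[
\underline h_j=\max_i\{a_i-(s_i-s_j)^+\},\qquad \overline h_j=\min_i\{b_i+(s_j-s_i)^+\}.
\]
A \emph{run at level} $z\in\mathbb R$ is a maximal nonempty set of consecutive indices in $\{0,\dots,J\}$ on which $\overline h_j-c_j>z$. Its \emph{length} is the sum of its $w_j$. It is \emph{forced} if $\underline h_j-c_j>z$ at one of its indices. Let
\[
\nu(x)=\int\#\{\text{runs at level $z$ that omit $J$ and are forced or longer than $x$}\}\,dz .
\]

\begin{proposition}[Sharp Bounds under Both Restrictions]\label{p:both}
Let Assumptions~\ref{a:prime} and~\ref{a:cross} hold.
\begin{enumerate}
\item[(a)] Suppose that the outcome is binary, and let
\[
\Lambda(m,k)=\E\big[U(0\mid M^*)1\{m<M^*\le k\}-L(0\mid M^*)1\{k<M^*\le m\}\big].
\]
Then the identified set is \eqref{e:set}, with
\begin{align*}
H^+(0,m)&=\min_k\{C(0,k)+f(k)+\Lambda(m,k)\},\\
H^-(0,m)&=\max_k\{C(0,k)-p(k)-\Lambda(k,m)\}.
\end{align*}
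\item[(b)] Suppose that the moderator is binary. Then
\[
\max\E[Y^*M^*]=y_1Q_*+\sum_jw_j\overline h_j-\int_0^\infty\{\nu(x)-f(0)\}^+dx .
\]
Exchanging the two moderator labels, and with them $f$ and $p$, gives the maximum of $\E[Y^*(1-M^*)]$ and hence the lower bound.
\end{enumerate}
\end{proposition}

In part (b), the integral is the amount by which the limit on moderator change tightens the bound from the priming restriction alone. If both variables are binary, the arm-wise bounds reduce to
\begin{align*}
H^+(0,0)&=\min\{C(0,0)+f(0),\ Q_*U(0\mid1),\ S(0)-(1-Q_*)L(0\mid0)\},\\
H^-(0,0)&=\max\{C(0,0)-p(0),\ Q_*L(0\mid1),\ S(0)-(1-Q_*)U(0\mid0)\}.
\end{align*}

\subsubsection{The Limits of Closed-Form Bounds}

When both scales have three or more points, half of the solution survives under the two monotonicity assumptions. Call a set of (outcome, moderator) cells an \emph{upper set} if it is closed under raising the outcome and under lowering the moderator.

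\begin{proposition}[Sharp Bound under Both Monotonicity Assumptions]\label{p:mono}
Under priming monotonicity and moderator monotonicity, there is a pointwise largest admissible $H$. It is
\[
H^+(y,m)=\min_{\text{upper sets }\mathcal A}\big\{\P(Y^*>y,\,(Y^*,M)\notin\mathcal A)+\P(M^*>m,\,(Y,M^*)\in\mathcal A)\big\}.
\]
A pointwise smallest admissible $H$ need not exist, even on two three-point scales.
\end{proposition}

Once a positive share of reports may move downward, the upper bound also loses its special structure.

\begin{proposition}[The General Bound Encodes Linear Programs]\label{p:lp}
Let $A$ be a $K\times n$ matrix of zeros and ones, and let $0\le\beta_k\le\sum_iA_{ki}$ for each row $k$. There is a randomized placement experiment with outcome scale $\{0,\dots,2n\}$, moderator scale $\{0,\dots,K\}$, and cell probabilities affine in $(A,\beta)$, that has the following property. Under priming monotonicity and Assumption~\ref{a:cross} with $\gamma_t^\up=1$ and $\gamma_t^\dn=1/\{2+(n+1)(K+1)\}$,
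\[
\delta_U=\kappa_0+\kappa_1\max\Big\{\sum_ix_i:\ x\in[0,1]^n,\ Ax\le\beta\Big\},
\]
where $\kappa_0$ and $\kappa_1>0$ depend only on $n$ and $K$.
\end{proposition}

These programs decide the feasibility on $[0,1]^n$ of any system of linear inequalities with coefficients in $\{0,\pm1\}$. To see this, replace each $-x_i$ by $x_i'-1$, add the constraints $x_i+x_i'\le1$, and ask whether $\sum_i(x_i+x_i')$ can reach $n$. A general formula for $\delta_U$ would thus decide all such systems. Lemma~\ref{l:table} in the appendix gives a linear program for the bounds in every finite case.

\subsection{Covariates and Statistical Inference}

Suppose that the assumptions hold within each level of a finite-valued baseline covariate, and that the law of $M^*$ is known within each level. The levels can be treated separately, and $H_t$ is the average of its conditional versions. Averaging the conditional $H_t^\pm$ and inserting the result in \eqref{e:set} therefore gives sharp bounds.

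Formula \eqref{e:cross} involves no densities and no conditioning on the moderator. This gives a finite-sample guarantee even for continuous variables.

\begin{proposition}[Finite-Sample Confidence Bounds]\label{p:ci}
Let all variables lie in $[0,1]$. Estimate $C_t$, $Q_t$ and $q$ by empirical frequencies from i.i.d.\ samples of size at least $n$, and plug them into \eqref{e:N} and \eqref{e:cross}. Let $\varepsilon=\{2+\sqrt{\log(5/\alpha)}\}/\sqrt{2n}$. With probability at least $1-\alpha$, the estimate of $V$ errs by at most $2\varepsilon$, and both numerators in \eqref{e:set} err by at most $14\varepsilon$, for all compatible limits $\gamma_t^\up,\gamma_t^\dn$ at once.
\end{proposition}

Taking the extreme ratios within these margins gives an interval that covers the identified set. On the same event, its excess length is $O(n^{-1/2})$ for fixed $V$. The constants are conservative.

\section{Numerical Example}\label{s:num}

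In the example of Section~\ref{s:ex}, stability gives $q(0)=0.5$, $q(1)=0.3$ and $V=0.76$. The control outcome is uncorrelated with $M^*$, and the treated mean is $0.3$. Hence
\[
\delta=\{H_1(0,0)+H_1(0,1)-0.24\}/0.76 .
\]
Equation \eqref{e:mm} gives $H_1(0,1)=0.20$ and $H_1(0,0)\in[0.20,0.25]$, so $\delta\in[0.21,0.28]$ to two decimals. The interaction with the merged moderator is $\{H_1(0,0)-0.15\}/0.25\in[0.20,0.40]$.

Dichotomizing yields only $H_1(0,0)\in[0,0.25]$. The reason is that the share reporting level 2 is the same in both arms, so everyone who reports it truly holds it. Merging levels 1 and 2 discards this fact.

For a sensitivity analysis, let a share $\gamma_1^\dn\le0.2$ of treated reports move down across each cutpoint. Then \eqref{e:cross} gives $\delta_L=(0.16-2\gamma_1^\dn)/0.76$. The lower bound is positive exactly when that share is below 8\%.

\section{Concluding Remarks}\label{s:end}

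Researchers need not dichotomize either variable to bound an interaction, and doing so can lose its sign. Given the distribution of the true moderator, one formula covers every lower bound on concordance. Restricting both biases preserves closed forms when either variable is binary, and leads to general packing programs otherwise.

Three limitations remain. Our results for simultaneous restrictions assume finite scales. When $q$ is unknown, the cases not settled by Proposition~\ref{p:unknown} require an optimization over $q$. Finally, our sensitivity parameters count crossings of each cutpoint. On longer scales, a limit on the share of respondents who change at all is stronger, and our bounds are then valid but need not be sharp.

\appendix
\section{Proofs}

We work in one arm and drop $t$ where possible. We use repeatedly that the quantile coupling of two real variables $X,X'$ satisfies
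\begin{equation}\label{e:qc}
\P(X\le x<X')=\{\P(X'>x)-\P(X>x)\}^+\quad\text{for all }x,
\end{equation}
together with the same identity with $X$ and $X'$ exchanged. Under any other coupling, the left side is at least the right side.

\subsection{Pre-test bounds}

\begin{proof}[Proof of Proposition~\ref{p:pre}]
Apply \eqref{e:qc} given $M^*$. A conditional law of $Y^*$ is then compatible with Assumption~\ref{a:prime} if and only if its survival function lies between $L$ and $U$. Extend the restrictions of $L(\cdot\mid m)$ and $U(\cdot\mid m)$ to $[0,1)$ by $1$ on the left and by $0$ on the right. Both are survival functions of laws on the outcome scale. Either may be chosen, separately for each $t$ and $m$. Integrating over $y$ gives $\tau^\pm(m)$. Since $\delta=\E[W\tau(M^*)]$, choosing according to the sign of $W$ gives the bounds on $\delta$.
\end{proof}

\subsection{Post-test bounds}

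For a permutation $\pi$ of $[n]=\{1,\dots,n\}$ and a set $E\subseteq[n]$, let $x_\pi^E(l)=\#\{i\in E:\pi(i)>l\}$ for $l=0,\dots,n$. The next lemma restates the greedy and min-plus descriptions of the Demazure product \citep[Theorems A and B]{pflueger}. We include a proof for completeness.

\begin{lemma}\label{l:perm}
Let $\rho,\sigma$ be permutations of $[n]$, and let $E_a=\{i:\rho(i)>a\}$. There is a permutation $\pi$ such that, coordinatewise,
\[
x_\pi^{[k]}\le x_\sigma^{[k]}\ \text{ for all }k,\qquad
x_\pi^{E_a}=\min_{0\le k\le n}\big\{|E_a\setminus[k]|+x_\sigma^{[k]}\big\}\ \text{ for all }a .
\]
\end{lemma}

\begin{proof}
We use induction on the number of inversions of $\sigma$. If $\sigma$ is the identity, then $x_\sigma^{[k]}(l)=(k-l)^+$. The minimum at coordinate $l$ is attained at $k=l$, so $\pi=\sigma$ works.

Otherwise choose $j$ with $\sigma^{-1}(j+1)<\sigma^{-1}(j)$. Exchanging the values $j$ and $j+1$ gives a permutation $\sigma'$ with one inversion fewer. Let $\pi'$ be the permutation provided for $\sigma'$.

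Let $\Phi$ act on sequences by replacing $x(j)$ with $\min\{x(j-1),x(j+1)+1\}$. This map is monotone, and it commutes with minima and with adding constants. Take any permutation $\lambda$ and set $E$, and reassign the values $j,j+1$ between their two holders in either order. The resulting count sequence is at most $\Phi x_\lambda^E$. Equality holds unless exactly one holder is in $E$ and that holder receives $j$.

In $\sigma$, the smaller of the two indices holds $j+1$. Hence $x_\sigma^{[k]}=\Phi x_{\sigma'}^{[k]}$ for all $k$. Form $\pi$ from $\pi'$ by giving $j+1$ to whichever holder of $j,j+1$ has the larger $\rho$. Then $x_\pi^{[k]}\le\Phi x_{\pi'}^{[k]}\le\Phi x_{\sigma'}^{[k]}=x_\sigma^{[k]}$, and
\[
x_\pi^{E_a}=\Phi x_{\pi'}^{E_a}=\min_k\big\{|E_a\setminus[k]|+\Phi x_{\sigma'}^{[k]}\big\}=\min_k\big\{|E_a\setminus[k]|+x_\sigma^{[k]}\big\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:unif}
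Let $(\zeta_1,\zeta_2)$ and $(\zeta_2',\zeta_3')$ be pairs of uniform variables on $[0,1]$. Put $c(a,s)=\P(\zeta_1>a,\zeta_2>s)$ and $r(s,b)=\P(\zeta_2'\le s,\zeta_3'>b)$. There are uniform variables $\eta_1,\eta_2,\eta_3$ such that $(\eta_1,\eta_2)$ has the law of $(\zeta_1,\zeta_2)$ and, for all $a,s,b\in[0,1]$,
\[
\P(\eta_2\le s,\eta_3>b)\le r(s,b),\qquad \P(\eta_1>a,\eta_3>b)=\min_{0\le s\le1}\{c(a,s)+r(s,b)\}.
\]
\end{lemma}

\begin{proof}
Take $n$ independent draws of each pair. Let $\rho_n(i)$ be the $\zeta_1$-rank of the draw with $\zeta_2$-rank $i$, and let $\sigma_n(i)$ be the $\zeta_3'$-rank of the draw with $\zeta_2'$-rank $i$. By the Glivenko--Cantelli theorem, almost surely,
\[
n^{-1}\#\{i>k:\rho_n(i)>a\}-c(a/n,k/n)\to0,\qquad n^{-1}x_{\sigma_n}^{[k]}(l)-r(k/n,l/n)\to0,
\]
uniformly over the integers $0\le a,k,l\le n$. Fix such a realization, and take $\pi_n$ from Lemma~\ref{l:perm}. The empirical laws of the points $(\rho_n(i),i,\pi_n(i))/n$ have a weakly convergent subsequence. Its limit has uniform marginals, so all quadrant probabilities converge. The functions $c$ and $r$ are Lipschitz and the convergence above is uniform, so the minima converge too. Both relations of Lemma~\ref{l:perm} therefore pass to the limit.
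\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
For every $k$,
\[
\{Y^*>y,\,M^*>m\}\subseteq\{Y^*>y,\,M>k\}\cup\{M\le k,\,M^*>m\}.
\]
Hence $H\le H^+$. The same inclusion with $\{Y^*\le y\}$ gives $H\ge H^-$.

For attainment, we use the distributional transform \citep{rusch}. If $X$ has distribution function $F$ and $\xi$ is an independent uniform variable, then $\zeta=F(X-)+\xi\{F(X)-F(X-)\}$ is uniform and $F^{-1}(\zeta)=X$ almost surely. Transform $(Y^*,M)$ into $(\zeta_1,\zeta_2)$ and the reference pair into $(\zeta_2',\zeta_3')$, using four independent $\xi$'s. Take $\eta_1,\eta_2,\eta_3$ from Lemma~\ref{l:unif}, and apply to them the quantile functions of $Y^*$, $M$ and $M^*$. The resulting triple has the observed law of $(Y^*,M)$ and the given law of $M^*$. It satisfies Assumption~\ref{a:conc}, and
\[
H(y,m)=\min_{0\le s\le1}\{c(1-S(y),s)+r(s,1-q(m))\}.
\]
Let $F=1-Q$. The expression in braces is continuous in $s$. It is affine on each interval $[F(k-),F(k)]$, because the $\xi$'s are independent of the other variables. Its minimum is therefore its infimum over the points $s=F(k)$ with $k\in[-\infty,\infty]$. That infimum is $H^+(y,m)$.

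Applying the construction to $-Y^*$ gives a triple with
\[
\P(Y^*<z,\,M^*>m)=\inf_k\{\P(Y^*<z,\,M>k)+R(k,m)\}\quad\text{for all }z,m.
\]
Let $z\downarrow y$. The convergence is uniform in $k$, so this triple has $H=H^-$.

Finally, \eqref{e:N} is increasing in $H_1$ and decreasing in $H_0$. Combining the arms and mixing, as in Section~\ref{s:setup}, gives \eqref{e:set}.
\end{proof}

\subsection{Bounds under limited moderator change}

\begin{proof}[Proof of Proposition~\ref{p:cross}]
The two crossing probabilities differ by $q(k)-Q(k)$. This shows that the compatibility condition is necessary, and that Assumption~\ref{a:cross} is equivalent to
\begin{equation}\label{e:f}
\P(M\le k<M^*)\le f(k)\quad\text{for all }k.
\end{equation}
Suppose that the condition holds. Put $s_j=1-Q(j)$ and $b_j=1-q(j)$ for $j\in[-\infty,\infty]$. Both are nondecreasing in $j$, and $f(j)\ge(s_j-b_j)^+$. In the manner of \citet{tankov}, define
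\[
r(s,b)=\inf_jg_j(s,b),\qquad g_j(s,b)=(s-s_j)^++f(j)+(b_j-b)^+ .
\]
We claim that $s-r(s,b)$ is a copula. The choices $j=\pm\infty$ and the lower bound on $f$ give $(s-b)^+\le r(s,b)\le\min\{s,1-b\}$. This yields the boundary conditions. For $s\le s'$, $b\le b'$ and any $j,j'$, convexity of $x^+$ gives
\[
g_{\min(j,j')}(s,b)+g_{\max(j,j')}(s',b')\le g_j(s',b)+g_{j'}(s,b').
\]
Taking infima gives $r(s,b)+r(s',b')\le r(s',b)+r(s,b')$. So every rectangle has nonnegative mass, which proves the claim. Hence
\[
R(k,m)=r(s_k,b_m)=\inf_j\{(Q(j)-Q(k))^++f(j)+(q(m)-q(j))^+\}
\]
comes from a reference pair with the required marginals.

Since $R(k,k)\le f(k)$, Assumption~\ref{a:conc} with this $R$ implies \eqref{e:f}. The converse follows from
\[
\P(M\le k,\,M^*>m)\le\P(j<M\le k)+\P(M\le j<M^*)+\P(m<M^*\le j).
\]
Thus Proposition~\ref{p:main} applies, and its proof constructs an admissible population.

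Now substitute $R$ into \eqref{e:main} and exchange the two infima. For $G=C(y,\cdot)$ and for $G=Q-C(y,\cdot)$, we have $\inf_k\{G(k)+(Q(j)-Q(k))^+\}=G(j)$. This gives \eqref{e:cross}. Under monotonicity $f=0$ and $p=Q-q$, and the terms with $k<m$ are no tighter than the term $k=m$. This gives \eqref{e:mm}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:unknown}]
Write $M^*=\sum_{m=0}^{K-1}1\{M^*>m\}$ and $v=\sum_{m=0}^{K-1}q(m)\{1-q(m)\}$. The indicators are nonnegatively correlated, so $V\ge v$. The Cauchy--Schwarz inequality gives $V\le Kv$. Therefore
\begin{equation}\label{e:dv}
N(H_1,H_0)\le dv\quad\Longrightarrow\quad\delta\le\max\{d,d/K\}.
\end{equation}

(a) Here $H_t^\pm(y,m)$ depends on $q$ only through $q(m)$. By Proposition~\ref{p:main}, the largest numerator for a given $q$ is $\sum_m\phi(q(m))$, where cutpoints with $q(m)\in\{0,1\}$ contribute zero. This sum is at most $dv$, so \eqref{e:dv} applies.

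Conversely, let $M^*$ equal $1$ with probability $u$ and $0$ otherwise. Then $\delta=\phi(u)/\{u(1-u)\}$ is attained. Replacing the value $1$ by $K$ multiplies the largest numerator by $K$ and the variance by $K^2$. So $\delta_U\ge\max\{d,d/K\}$. Randomization alone is the case $r_t(s,b)=\min\{s,1-b\}$.

(b) A true moderator with values in $\{0,1\}$ and mean $u$ is compatible with monotonicity exactly when $u\le\min_tQ_t(0)$. By \eqref{e:mm}, its largest numerator is $\phi(u)$. Hence $\delta_U\ge d$.

In any admissible population, replacing $M^*$ by $1\{M^*>m\}\le M^*$ preserves monotonicity and the post-test data. So
\[
\Cov(Y^*(1)-Y^*(0),\,1\{M^*>m\})\le d\,q(m)\{1-q(m)\}.
\]
Summing over $m$ and using \eqref{e:dv} gives $d\le\delta_U\le\max\{d,d/K\}$, which is the claim.
\end{proof}

\subsection{Randomized placement bounds}

For a table $\pi$ on the two finite scales, write $\pi(y,{>}k)=\sum_{m>k}\pi(y,m)$, and define $\pi({>}y,m)$ similarly.

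\begin{lemma}\label{l:table}
Let $\pi\ge0$ have the identified marginals of $Y^*$ and $M^*$. It is an admissible law of $(Y^*,M^*)$ under Assumptions~\ref{a:prime} and~\ref{a:cross} if and only if
\begin{enumerate}
\item[(i)] $\sum_y\{\pi(y,{>}k)-\P(Y^*=y,\,M>k)\}^+\le f(k)$ for all $k$;
\item[(ii)] $L(y\mid m)\P(M^*=m)\le\pi({>}y,m)\le U(y\mid m)\P(M^*=m)$ for all $y,m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For necessity, apply the inequality form of \eqref{e:qc} to $(M,M^*)$ given $Y^*$, using \eqref{e:f}, and to $(Y,Y^*)$ given $M^*$. For sufficiency, draw $(Y^*,M^*)$ from $\pi$. Attach $M$ by the quantile coupling with $M^*$ given $Y^*$. Attach $Y$ by the quantile coupling with $Y^*$ given $M^*$. Make $M$ and $Y$ independent given $(Y^*,M^*)$. Both observed laws are reproduced, and \eqref{e:qc} gives both assumptions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:both}(a)]
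A table is determined by $h(m)=H(0,m)$. The sum in (i) is $(h-C)^++(q-Q-h+C)^+$, with $C=C(0,\cdot)$. Since $f\ge(q-Q)^+$, condition (i) is equivalent to $C-p\le h\le C+f$. At $\pm\infty$ these inequalities also enforce the marginal of $Y^*$. Condition (ii) says that the drop of $h$ at each level $m$ lies between $L(0\mid m)\P(M^*=m)$ and $U(0\mid m)\P(M^*=m)$. It implies that the table is nonnegative.

Let $h$ be admissible. By (ii), $h(m)-h(k)\le\Lambda(m,k)$, so $h\le H^+$. For fixed $k$, the function $\Lambda(\cdot,k)$ has drops in the permitted ranges. This property is preserved by adding constants and taking minima, so $H^+$ satisfies (ii). Also $C-p\le h\le H^+\le C+f$, where the last step takes $k=m$. So $H^+$ is admissible. The argument for $H^-$ is the same, using maxima of the functions $C(0,k)-p(k)-\Lambda(k,\cdot)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:both}(b)]
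The construction below adapts the area opening of mathematical morphology \citep{vincent}. Let $h_j=H(y_j,0)$ and $G=h-c$, and write $f=f(0)$. Then $\E[Y^*M^*]=y_1Q_*+\sum_jw_jh_j$. By Lemma~\ref{l:table}, $h$ is admissible exactly when
\begin{equation}\label{e:three}
0\le h_{j-1}-h_j\le s_{j-1}-s_j,\qquad a\le h\le b,\qquad \sum_{j=1}^J(G_{j-1}-G_j)^+\le f .
\end{equation}
The first two conditions imply $a\le\underline h\le h\le\overline h\le b$. The sequence $\overline h$ satisfies the first condition, being a minimum of sequences that do. Put $\overline G=\overline h-c$ and $\underline G=\underline h-c$. They agree at $J$, so every run containing $J$ is forced. Measure a collection of runs by counting its members at each level and integrating over $z$.

\emph{Upper bound.} Let $h$ be admissible. Call a run at level $z$ \emph{touched} if $G_j>z$ at one of its indices. Forced runs are touched. If a touched run omits $J$, its last index $i$ with $G_i>z$ satisfies $G_i>z\ge G_{i+1}$. Moreover,
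\[
\int\#\{i<J:G_i>z\ge G_{i+1}\}\,dz=\sum_j(G_{j-1}-G_j)^+\le f .
\]
So the touched runs that omit $J$ have measure at most $f$. Among the runs counted by $\nu(x)$, the untouched ones thus have measure at least $\{\nu(x)-f\}^+$. They are not forced, so they are longer than $x$. Hence
\[
\sum_jw_j(\overline G_j-G_j)=\int\sum_jw_j1\{G_j\le z<\overline G_j\}\,dz
\ \ge\int\sum_{\text{untouched runs}}\text{length}\ dz\ \ge\int_0^\infty\{\nu(x)-f\}^+dx .
\]

\emph{Attainment.} An admissible $h$ exists, so the forced runs that omit $J$ have measure at most $f$. Keep all forced runs. Then keep unforced runs in order of decreasing length, until the kept runs that omit $J$ have measure $f$ or none remain. This is possible because the measure has no atoms. The discarded runs longer than $x$ have measure exactly $\{\nu(x)-f\}^+$. Define
\[
G_j=\overline G_j-\int1\{j\text{ lies in a discarded run at level }z\}\,dz,\qquad h=c+G .
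\]
This $h$ attains the stated value, and it remains to check \eqref{e:three}.

An index $j$ can lie in a discarded run only at levels $z\in[\underline G_j,\overline G_j)$. Hence $\underline h\le h\le\overline h$, which gives the second condition. Let $\mathcal K_z$ be the union of the kept runs at level $z$. Then
\[
G_{j-1}-G_j=\int\big[1\{j-1\in\mathcal K_z\}-1\{j\in\mathcal K_z\}\big]dz .
\]
Runs are kept or discarded whole, so the integrand is either $0$ or $1\{\overline G_{j-1}>z\}-1\{\overline G_j>z\}$. Thus $G_{j-1}-G_j$ lies between $0$ and $\overline G_{j-1}-\overline G_j$. Each increment of $h$ therefore lies between those of $c$ and $\overline h$, which gives the first condition. Finally, the integrand is positive only when $j-1$ is the last index of a kept run that omits $J$. Summing over $j$ gives the third condition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mono}]
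Let $a=(a_1,a_2)$ denote a cell of $(Y^*,M)$ and $b=(b_1,b_2)$ a cell of $(Y,M^*)$. Write $a\preceq b$ if $a_1\le b_1$ and $a_2\ge b_2$. The admissible laws are the couplings $\mu$ of the two observed tables that are supported on pairs $a\preceq b$. By transitivity in each coordinate,
\begin{equation}\label{e:ex}
a\preceq b',\quad a'\preceq b,\quad a_1'\le a_1,\quad b_2'\le b_2\quad\Longrightarrow\quad a'\preceq b'.
\end{equation}
We use a greedy argument of the kind introduced by \citet{hoffman}. List the $a$'s by decreasing $a_1$ and the $b$'s by decreasing $b_2$, breaking ties in a fixed way. List the pairs $a\preceq b$ lexicographically.

Fix $(y,m)$, and let $\mathcal I=\{a:a_1>y\}$ and $\mathcal J=\{b:b_2>m\}$. Among the admissible couplings that maximize $H(y,m)=\mu(\mathcal I\times\mathcal J)$, take the lexicographically largest $\mu$. We claim that each pair $a\preceq b$ receives the smaller of the masses left at $a$ and at $b$ by earlier pairs. If not, there are a later $b'$ and a later $a'$ with $\mu(a,b')>0$ and $\mu(a',b)>0$. By \eqref{e:ex}, we may move mass from these two pairs to $(a,b)$ and $(a',b')$. This does not decrease $\mu(\mathcal I\times\mathcal J)$, and it increases $\mu$ lexicographically, a contradiction. The claim determines $\mu$ without reference to $(y,m)$, so $\mu$ maximizes $H$ everywhere.

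The restriction of $\mu$ to $\mathcal I\times\mathcal J$ is a maximum flow from $\mathcal I$ to $\mathcal J$ along $\preceq$, with the cell masses as capacities. Otherwise an augmenting path would lead from some $a\in\mathcal I$ to some $b\in\mathcal J$, both with spare capacity. Then $\mu(a,b')>0$ and $\mu(a',b)>0$ for some $b'\notin\mathcal J$ and $a'\notin\mathcal I$. Augment by a small amount, subtract it from $(a,b')$ and $(a',b)$, and add it to $(a',b')$. By \eqref{e:ex} the result is admissible, and it has a larger $H(y,m)$, a contradiction. The max-flow min-cut theorem now gives
\[
H^+(y,m)=\min_{\mathcal I'\subseteq\mathcal I}\big\{\P(a\in\mathcal I\setminus\mathcal I')+\P(b\in\mathcal J,\ a'\preceq b\text{ for some }a'\in\mathcal I')\big\}.
\]
Passing from $\mathcal I'$ to the upper set that it generates does not increase the value. Neither does passing from an upper set $\mathcal A$ to $\mathcal I'=\mathcal I\cap\mathcal A$. So this minimum equals the stated one.

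For the last claim, let $(Y^*,M)$ be uniform on $\{(0,1),(1,2),(2,2)\}$ and $(Y,M^*)$ uniform on $\{(1,0),(2,1),(2,2)\}$. The admissible laws $\pi$ of $(Y^*,M^*)$ are the couplings of two uniform laws on $\{0,1,2\}$ with $|Y^*-M^*|\le1$. We have $H(0,0)=1/3+\pi(0,0)$ and $H(1,1)=\pi(2,2)$. Either $\pi(0,0)$ or $\pi(2,2)$ can be made zero by exchanging two adjacent values. They cannot both be zero, since then $\P(M^*=1)\ge2/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lp}]
Index the rows of $A$ by the cutpoints $k=0,\dots,K-1$, and let $e_k=\sum_iA_{ki}-\beta_k\in[0,n]$. We give masses in units of $1/\Omega$, where $\Omega=n\{2+(n+1)(K+1)\}$. In these units $\gamma^\dn$ equals $n$. Under control, let both outcomes be $0$ and let the report have the law of $M^*$. That arm is compatible with the assumptions and contributes nothing to $\delta$.

The treated pre-test table is as follows, for $i=1,\dots,n$.
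\begin{itemize}
\item Outcome $2i$ has mass $1$ at $M^*=0$ and mass $1$ at $M^*=K$.
\item Outcomes $2i-1$ and $0$ have mass $n$ at every level of $M^*$.
\end{itemize}
The treated post-test table is as follows.
\begin{itemize}
\item Outcome $2i$ has mass $1$, all at $M=0$.
\item Outcome $2i-1$ has mass $(K+1)n+1$, of which $(K-k)n+A_{ki}$ has $M>k$.
\item Outcome $0$ has mass $(K+1)n$, of which $(K-k)n-e_k$ has $M>k$.
\end{itemize}
These tail masses are nonnegative, nonincreasing in $k$ and at most the row totals. Each table has total mass $\Omega$.

The two tables give the same mass to each of the blocks $\{0\},\{1,2\},\dots,\{2n-1,2n\}$. Since $Y^*\le Y$, the two outcomes must lie in the same block. So the only priming is from $Y^*=2i-1$ to $Y=2i$, and it involves mass $1$ for each $i$. The tables $\pi$ that satisfy priming monotonicity are therefore indexed by $x\in[0,1]^n$.
\begin{itemize}
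\item Row $2i$ has $1-x_i$ at $M^*=0$ and $x_i$ at $M^*=K$.
\item Row $2i-1$ has $n$ at every level, plus $x_i$ at $M^*=0$ and $1-x_i$ at $M^*=K$.
\item Row $0$ has $n$ at every level.
\end{itemize}
Condition (i) of Lemma~\ref{l:table} at cutpoint $k$ reads
\[
e_k+\sum_i\{x_i+(1-x_i-A_{ki})^+\}\le n .
\]
Each summand equals $A_{ki}x_i+1-A_{ki}$, so the left side is $n+(Ax)_k-\beta_k$. Thus $\pi$ is admissible exactly when $Ax\le\beta$.

Finally, $\E[Y^*M^*]$ equals a constant plus $(K/\Omega)\sum_ix_i$. That constant and the marginal laws of $Y^*$ and $M^*$ depend only on $n$ and $K$. The result follows with $\kappa_1=K/(\Omega V)$.
\end{proof}

\subsection{Confidence bounds}

\begin{proof}[Proof of Proposition~\ref{p:ci}]
Consider the five statistics
\[
\sup_k|\hat q-q|,\qquad \sup_k|\hat Q_t-Q_t|,\qquad \int_0^1\sup_k|\hat C_t(y,k)-C_t(y,k)|\,dy\qquad(t=0,1).
\]
An empirical distribution function based on at least $n$ draws satisfies $\P(\sup|\hat F-F|>x)\le2e^{-2nx^2}$ \citep{massart}. Integrating gives $\E\sup|\hat F-F|\le2/\sqrt{2n}$. For fixed $y$, apply this to the variable that equals $M(t)$ if $Y^*(t)>y$ and $-1$ otherwise. It follows that all five statistics have mean at most $2/\sqrt{2n}$.

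One observation changes each statistic by at most the reciprocal of its sample size. By the bounded differences inequality \citep{mcd}, each exceeds its mean by more than $x$ with probability at most $e^{-2nx^2}$. So all five are at most $\varepsilon$ with probability at least $1-\alpha$.

On that event, and after integration over $[0,1]^2$, the three terms in \eqref{e:cross} contribute errors of at most $\varepsilon$, $2\varepsilon$ and $2\varepsilon$. The product $S_tq$ contributes at most $2\varepsilon$. This makes $7\varepsilon$ per arm, whatever the limits $\gamma_t^\up,\gamma_t^\dn$. Finally,
\[
V=\int_0^1\!\!\int_0^1\big[\min\{q(m),q(m')\}-q(m)q(m')\big]\,dm\,dm',
\]
and the integrand is $1$-Lipschitz in each of $q(m)$ and $q(m')$. Hence $|\hat V-V|\le2\varepsilon$.
\end{proof}

\end{document}
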